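\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\FS}{\mathscr{F}}
\newcommand{\BUnit}{\mathbf{1}}
\newcommand{\BZero}{\mathbf{0}}
\newcommand{\hh}{\widehat{h}}

\title{On the Shifted Heller Constant: an Elementary Proof of the Bound $m^2+m$ via Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

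\begin{document}
\maketitle

\begin{abstract}
Pribytkova, Gribanov, Taletskii and Moiseev (2026) showed that the shifted Heller constant is at most $m^2+m$ when the number $m$ of rows is large enough. Their proof rests on the exact column numbers of $2$-modular and $3$-modular matrices. We give a short proof that uses no outside result and works for every $m$. Its main tool is the determinant of a rank-one perturbation of the identity matrix. It follows that a $\Delta$-modular matrix of any rank $m$ has at most $\Delta(m^2+m)+1$ distinct columns.
\end{abstract}

\section{Introduction}

This paper is about the following question:
\begin{quote}
How many points can a nontrivial coset of $\ZZ^m$ contain in a set whose minors are all at most $1$ in absolute value?
\end{quote}

The question comes from the column number problem. An integer matrix with $m$ rows and rank $m$ is \emph{$\Delta$-modular} if the largest absolute value of its $m\times m$ minors is $\Delta$. The \emph{generalized Heller constant} $h(\Delta,m)$ is the largest number of distinct columns of such a matrix. A real matrix is \emph{totally $1$-submodular} if its minors of every order lie in $[-1,1]$. The \emph{shifted Heller constant} $\hh(m)$ is the largest $n$ for which one can find
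\begin{itemize}
\item a vector $t\in[0,1)^m\setminus\{\BZero\}$, and
\item a matrix $A\in\{-1,0,1\}^{m\times n}$ with distinct columns,
\end{itemize}
such that $t\BUnit^\top+A$ is totally $1$-submodular.

Heller \cite{Heller} proved that $h(1,m)=m^2+m+1$, and Lee et al.\ \cite{LPSX} proved that $h(\Delta,m)\le(m^2+m)\Delta^2+1$. Averkov and Schymura \cite{AS} introduced $\hh(m)$ and showed that, for all $\Delta,m\ge1$,
\begin{equation}\label{eq:AS}
h(\Delta,m)\le h(1,m)+(\Delta-1)\,\hh(m).
\end{equation}
They also obtained $m^2-m+1\le\hh(m)=O(m^4)$ and the values $\hh(2)=6$, $\hh(3)=12$.

Pribytkova, Gribanov, Taletskii and Moiseev \cite{PGTM} proved that $\hh(m)\le m^2+m$ for all sufficiently large $m$. When every entry of $t$ is at distance less than $1/3$ from an integer, they use the Sauer--Shelah--Perles lemma. Otherwise they reduce the problem to the exact maximum number of non-parallel columns of a $\Delta$-modular matrix with $\Delta\le3$. For $\Delta=2$ this is a theorem of Lee et al.\ \cite{LPSX} and of Oxley and Walsh \cite{OW}, and for $\Delta=3$ it is a theorem of Paat, Walsh and Xu \cite{PWX}. These two theorems carry most of the difficulty, and they are the source of the restriction on $m$.

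More recently, Kroeker and Lund \cite{KL} proved that $h(\Delta,m)\le(2\Delta-1)(m^2+m)+1$ for all $m$. Their route goes through excluded line minors of matroids rather than through $\hh(m)$.

\subsection{Our Contribution}

We give a self-contained proof of the theorem of \cite{PGTM}, and the proof needs no restriction on $m$.

\begin{theorem}\label{th:main}
For every $m\ge1$,
\[
\hh(m)\le m^2+m.
\]
\end{theorem}

Combining this with \eqref{eq:AS} and Heller's formula gives the following bound.

\begin{corollary}
For all $\Delta,m\ge1$, we have $h(\Delta,m)\le\Delta(m^2+m)+1$.
\end{corollary}

The proof uses neither the $2$-modular nor the $3$-modular theorem. It also does without the Sauer--Shelah--Perles lemma, and it reproves Heller's upper bound along the way. We join two columns by an edge when they differ by a unit vector. One determinant bounds the weighted degree of every vertex by $2$ (Lemma~\ref{lm:star}). This already gives $\hh(m)=O(m^2)$ in a few lines. The exact bound comes from choosing a row whose deletion merges at most $2m$ columns.

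Several ingredients are borrowed. Deleting a row and counting the merged columns is the usual induction for Sauer's lemma \cite{Sauer}, and it is applied to $\Delta$-modular matrices in \cite{LPSX}. Our graph is the one-inclusion graph of learning theory. The idea of bounding its density and then averaging over the coordinates is due to Haussler, Littlestone and Warmuth \cite{HLW}; see also \cite{Haussler}. The reduction to $t\in[0,1/2]^m$, the $2\times2$ minor in Lemma~\ref{lm:Y}(b), and a $3\times3$ instance of the determinant in Lemma~\ref{lm:star} appear in \cite{PGTM}.

\section{Preliminaries}

\subsection{Notation}

We write $e_i$ for the $i$-th unit vector, $\BUnit$ for the all-ones vector and $I$ for the identity matrix. Calligraphic letters denote sets, and $\FS$ denotes a class of sets. The \emph{trace} of $\FS$ on $\SC$ is the class $\{\MC\cap\SC:\MC\in\FS\}$.

A \emph{projection} of $\XC\subseteq\RR^m$ is obtained by deleting some coordinates and identifying equal points. The remaining coordinates keep their names. We write $\XC/i$ for the projection that deletes only coordinate $i$.

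\subsection{Preliminaries on Feasible Sets}

\begin{definition}
A set $\XC\subseteq t+\ZZ^m$ is \emph{feasible} if the matrix whose columns are the points of $\XC$ is totally $1$-submodular. It is \emph{maximal} if no larger subset of $t+\ZZ^m$ is feasible.
\end{definition}

Feasible sets lie in $[-1,1]^m$, and their projections are feasible. Negating a coordinate preserves feasibility, so we always assume that
\[
0\le t_i\le 1/2\qquad\text{for all } i.
\]
If $t_i>0$, coordinate $i$ can take only the values $t_i-1$ and $t_i$. We call $i$ a \emph{zero coordinate} if $t_i=0$, and a \emph{half coordinate} if $t_i=1/2$. The vector $t$ is \emph{half-integral} if every coordinate is of one of these two kinds.

\begin{definition}
An \emph{$i$-edge} of $\XC$ is a pair $\{x,x+e_i\}\subseteq\XC$, and $n_i(\XC)$ is the number of $i$-edges. For a point $x\in(t+\ZZ^m)\cap[-1,1]^m$, not necessarily in $\XC$, the \emph{weight} of $x$ is
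\[
w_{\XC}(x)=\sum_{i\,:\;x+e_i\in\XC\text{ or }x-e_i\in\XC}|x_i|.
\]
\end{definition}

\begin{lemma}\label{lm:max}
If $\XC$ is maximal, then $|\XC|=|\XC/i|+n_i(\XC)$ for all $i$. If in addition $t$ is half-integral, then $\XC=-\XC$.
\end{lemma}

\begin{proof}
Determinants are linear in each column, so adding the midpoint of two columns or the negative of a column preserves feasibility. Hence $x+e_i,\,x-e_i\in\XC$ implies $x\in\XC$, and a fibre of $\XC\to\XC/i$ with $r$ points contains $r-1$ edges. For half-integral $t$, the coset $t+\ZZ^m$ is closed under negation, so $\XC$ is too.
\end{proof}

\section{Proof of the Main Result (Theorem \ref{th:main})}

Throughout this section $\XC\subseteq t+\ZZ^m$ is a feasible set. We must show that $|\XC|\le m^2+m$ when $t\ne\BZero$. The next lemma is the main tool.

\begin{lemma}\label{lm:star}
Every $x\in(t+\ZZ^m)\cap[-1,1]^m$ satisfies $w_{\XC}(x)\le2$. Consequently,
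\begin{equation}\label{eq:edges}
\sum_{i=1}^m n_i(\XC)\le2|\XC|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\IC$ be the set of indices that contribute a nonzero term to $w_{\XC}(x)$. For $i\in\IC$, let $\sigma_i$ be the sign of $x_i$. The point $x+\sigma_ie_i$ is outside $[-1,1]^m$, so $x-\sigma_ie_i\in\XC$. Restrict these columns to the rows in $\IC$ and multiply row $i$ by $\sigma_i$. The result is $v\BUnit^\top-I$ with $v=(|x_i|)_{i\in\IC}$. Its determinant is $\pm(1-w_{\XC}(x))$, so $w_{\XC}(x)\le2$.

An edge $\{x,x+e_i\}$ contributes $|x_i|+|x_i+1|=1$ to the total weight of its ends. Summing the weights over $\XC$ gives \eqref{eq:edges}.
\end{proof}

For maximal $\XC$ and $m\ge3$, Lemma~\ref{lm:max} and \eqref{eq:edges} give a coordinate $i$ with $|\XC|\le\frac{m}{m-2}|\XC/i|$. Starting from the trivial bound $9$ for $m=2$, we get $\hh(m)\le9\binom m2$ for $m\ge2$. To reach $m^2+m$, we look more closely at the edges in one direction.

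For a coordinate $j$ with $t_j<1/2$, write that coordinate first and put
\[
\YC_j=\{y:\ (t_j-1,y)\in\XC\ \text{ and }\ (t_j,y)\in\XC\}.
\]
If $t_j>0$, then $n_j(\XC)=|\YC_j|$. If $t_j=0$ and $\XC=-\XC$, then $n_j(\XC)=2|\YC_j|$.

\begin{lemma}\label{lm:Y}
Let $t_j<1/2$, and let $\WC$ be a projection of $\YC_j$.
\begin{itemize}
\item[(a)] Every $y\in\WC$ has $w_{\WC}(y)\le1+t_j$.
\item[(b)] Each coordinate $k$ takes on $\WC$ either one value or two consecutive values. Hence $|\WC|=|\WC/k|+n_k(\WC)$.
\item[(c)] If $t_k=0$, then $n_k(\WC)\le1$, and for $l\ne k$ all $l$-edges of $\WC$ agree in coordinate $k$.
\item[(d)] Suppose that three $k$-edges of $\WC$ do not all agree in a coordinate $l\ne k$. Then $t_l>0$, and there is another coordinate $l'$ with $t_{l'}>0$ such that on $(l,l')$ the edges project to three corners of a unit square. The middle corner $(y_l,y_{l'})$, which is adjacent to the other two, satisfies
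\[
|y_l|+|y_{l'}|\le t_j+t_k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $\{t_j-1,t_j\}\times\WC$ lies in a projection of $\XC$, so it is feasible. In it, the point $(t_j-1,y)$ has weight $1-t_j+w_{\WC}(y)$. Apply Lemma~\ref{lm:star}.

(b) Only the values $1$ and $-1$ could cause a failure. Together they would give a minor of absolute value $2(1-t_j)>1$ on rows $j,k$.

(c) If either claim fails, the projection of $\WC$ onto $k$ and some other coordinate $l$ is a full unit square. One of its corners has $|y_k|=1$ and $|y_l|\ge1/2$, which contradicts (a).

(d) Exactly two of the three edges agree in coordinate $l$. Let $l'$ be a coordinate in which these two differ. By (c), the numbers $t_k,t_l,t_{l'}$ are positive. In the projection onto $(k,l,l')$, the point $(t_k-1,y_l,y_{l'})$ has weight $1-t_k+|y_l|+|y_{l'}|$. Apply (a).
\end{proof}

We estimate $|\YC_j|$ by deleting its $m-1$ coordinates one at a time. By (b), deleting $k$ \emph{loses} as many points as the current projection has $k$-edges. Thus $|\YC_j|$ is at most $1$ plus the total loss. The following Lemmas~\ref{lm:small} and~\ref{lm:zeros} use this to find a direction with few edges.

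\begin{lemma}\label{lm:small}
Suppose that the smallest positive entry of $t$ is $t_j=\theta<1/2$. Then $|\YC_j|\le2m$. If $t_j$ is the only positive entry, then $|\YC_j|\le m$.
\end{lemma}

\begin{proof}
A zero coordinate loses at most one point, which proves the second claim. For the first, we may assume that $m\ge2$. Delete the coordinates in nondecreasing order of $t_k$, breaking ties in favour of a coordinate with the fewest edges. We show that at most two steps lose more than two points, and that these steps lose exactly three. Since the last step loses at most one point, this gives
\[
|\YC_j|\le1+\bigl(2(m-1)-1\bigr)+2=2m.
\]

Consider a step at which a coordinate $k$ with smallest $t_k$ has three edges. Then $t_k>0$, and Lemma~\ref{lm:Y}(d) gives
\[
2t_k\le|y_l|+|y_{l'}|\le\theta+t_k.
\]
Hence $t_k=t_l=t_{l'}=\theta$ and $y_l=y_{l'}=\theta$. So if the three edges do not all agree in coordinate $l$, then $t_l=\theta$ and exactly one of them has the value $\theta-1$ there.

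Let $\KC$ be the set of remaining coordinates $i$ with $t_i=\theta$. Suppose that the step loses more than two points. Then every $k\in\KC$ has at least three edges, $|\KC|\ge3$, and the $k$-edges stay distinct in the projection onto $\KC$. It suffices to prove that $|\KC|\le4$ and that this projection has exactly three edges in each direction.

Encode each point $y$ of the projection by the set $\{i\in\KC:y_i=\theta-1\}$, and let $\FS$ be the resulting class. At a given set, a \emph{down-edge} (to a subset) has weight $1-\theta$, and an \emph{up-edge} has weight $\theta$. By Lemma~\ref{lm:Y}(a), the following rules hold in every trace of $\FS$:
\begin{itemize}
\item[(i)] a set with two down-edges has no other edge;
\item[(ii)] a set with a down-edge has at most two up-edges.
\end{itemize}

Fix $k\in\KC$ and three $k$-edges $\{\SC_r,\SC_r\cup\{k\}\}$, $r=1,2,3$. As shown above, each element lies in none, exactly one, or all of the sets $\SC_r$. Call it \emph{private} if it lies in exactly one. At least two of the sets have private elements. Let $l,l'$ be private elements of different sets. The trace on $\{k,l,l'\}$ contains
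\[
\emptyset,\quad\{l\},\quad\{l'\},\qquad\{k\},\quad\{k,l\},\quad\{k,l'\},
\]
and by (i) and (ii) the last three sets can have no further edge. Now let $k\in\MC\in\FS$. Then $\MC$ cannot contain both $l$ and $l'$, since this would give $\{k,l\}$ a further edge. Nor can it contain an element $c\ne k$ lying in no $\SC_r$, since in the trace on $\{k,l,l',c\}$ this would give one of the three sets a $c$-edge. As $l,l'$ were arbitrary, $\MC\subseteq\SC_r\cup\{k\}$ for some $r$.

If $\MC$ is inclusion-maximal in $\FS$, equality holds. So $\MC$ has a down-edge in every direction $k\in\MC$, and $|\MC|\le2$ by (i). Thus $\FS$ consists of sets of size at most two, and it contains both singletons of each of its pairs. The $k$-edges now correspond to the pairs of $\FS$ containing $k$, with one more if $\emptyset\in\FS$. In particular, every $k$ lies in a pair, and all singletons belong to $\FS$. The weight of a pair gives $2(1-\theta)\le1+\theta$, so $\theta\ge1/3$.

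If $\emptyset\in\FS$, its weight gives $|\KC|\,\theta\le1+\theta$, so $|\KC|\le4$. By (ii), each $k$ then lies in at most two pairs. If $\emptyset\notin\FS$, each $k$ lies in three pairs. A fifth element of $\KC$ would put $\emptyset$ into the trace on the union of these pairs, contrary to (ii), so $|\KC|=4$. In both cases there are exactly three $k$-edges.
\end{proof}

\begin{lemma}\label{lm:zeros}
Let $t$ be half-integral, and let $j\ne k$ be zero coordinates. Then $|\YC_j|\le m$ or $|\YC_k|\le m$.
\end{lemma}

\begin{proof}
Suppose that both sets have more than $m$ points. Let $z$ be the number of zero coordinates of $t$. The \emph{zero part} of a point is its restriction to the zero coordinates. Let $\RC_j$ and $\RC_k$ be the sets of half coordinates on which $\YC_j$ and $\YC_k$, respectively, are not constant. We may assume that $|\RC_j|\le|\RC_k|$.

In both sets we delete the half coordinates before the zero coordinates. By Lemma~\ref{lm:Y}(c) and (d), a zero coordinate loses at most one point and a half coordinate loses at most two. Suppose that a half coordinate $a$ loses two. By (c), the two $a$-edges have the same zero part, so they differ in a remaining half coordinate $b$. The set therefore contains four points that have the same zero part and take all four values on $(a,b)$. We call such points a \emph{square on $(a,b)$}.

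Since $|\YC_k|>m$, some coordinate of $\YC_k$ loses two points. So $\YC_k$ contains a square $\QC'$, say on $(c,c')$. This square is not constant in any coordinate $a\in\RC_k$. Otherwise one of its points would have three edges, and weight $3/2$, in the projection of $\YC_k$ onto $(c,c',a)$. That contradicts Lemma~\ref{lm:Y}(a).

In $\YC_j$, delete the half coordinates outside $\RC_k$ first. If no coordinate in $\RC_k$ loses two points, then
\[
|\YC_j|\le1+2|\RC_j\setminus\RC_k|+|\RC_j\cap\RC_k|+(z-1)\le|\RC_j\cup\RC_k|+z\le m,
\]
where we used $|\RC_j\setminus\RC_k|\le|\RC_k\setminus\RC_j|$. Hence $\YC_j$ contains a square $\QC$ on some $(a,b)$ with $a,b\in\RC_k$.

The set $\QC'$ is constant in neither $a$ nor $b$, so two of its points differ in both. Let $v'\in\{\pm1\}^2$ be their difference on $(a,b)$. Choose two points of $\QC$ whose difference $v$ on $(a,b)$ is the other diagonal of the unit square, so that $|\det(v,v')|=2$.

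Lift the two points of $\QC$ to $\XC$ by setting $x_j=-1$, and let $u$ be their zero part. The two points of $\QC'$ can be lifted with $x_k=-1$ or with $x_k=0$. The resulting zero parts differ by $e_k$, which is not a multiple of $u$. So one of them, $u'$, is linearly independent of $u$. Take the four lifted columns, the rows $a,b$, and two rows on which the integer matrix $(u,u')$ has a nonzero minor $\delta$. After subtracting one column from the other in each pair, this submatrix is block triangular. Its determinant has absolute value $2|\delta|\ge2$, a contradiction.
\end{proof}

The remaining vectors $t$ are handled by \eqref{eq:edges} and parity.

\begin{lemma}\label{lm:halves}
Let $m\ge4$, and let $t$ be half-integral with $z\le1$ zero coordinates. Then $|\XC|\le m^2+m-4+2z$.
\end{lemma}

\begin{proof}
We use induction on $m$ and assume that $\XC$ is maximal. Then $\XC=-\XC$ and $\BZero\notin\XC$, so $|\XC|$ is even.

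Let $m=4$. For $z=0$ we have $|\XC|\le2^4=16$. For $z=1$, let $\HC,\MC\subseteq\{\pm1/2\}^3$ be the layers of $\XC$ on which the zero coordinate equals $-1$ and $0$, respectively. By symmetry, $|\XC|=2|\HC|+|\MC|$. For $y\in\MC$, Lemma~\ref{lm:star} at the point $(-1,y)$ shows that at most two of the three neighbours of $y$ in the cube lie in $\HC$. Hence $|\MC|\le3(8-|\HC|)$, and $|\XC|\le16+|\MC|/3<19$.

Let $m\ge5$ and put $g=m^2-m-4+2z$. By induction, $|\XC/i|\le g$ for a half coordinate $i$, and $|\XC/i|\le g-2$ for a zero coordinate $i$. Lemma~\ref{lm:max} and \eqref{eq:edges} give $m(|\XC|-g)+2z\le2|\XC|$, that is,
\[
(m-2)|\XC|\le mg-2z=(m-2)(m^2+m-2+2z)-(4-2z).
\]
Thus $|\XC|<m^2+m-2+2z$. Both sides are even, and the claim follows.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem~\ref{th:main}.}
We show by induction on $m$ that
\[
|\XC|\le m^2+m\quad\text{if }t\ne\BZero,\qquad\qquad|\XC|\le m^2+m+1\quad\text{if }t=\BZero.
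\]
This is clear for $m=1$. Let $m\ge2$, and assume that $\XC$ is maximal, so that Lemma~\ref{lm:max} applies.

\begin{itemize}
\item \textbf{The vector $t$ is not half-integral.} Take $j$ as in Lemma~\ref{lm:small}. If $t$ has another positive entry, then $|\XC|\le(m^2-m)+2m$. Otherwise $|\XC|\le(m^2-m+1)+m\le m^2+m$.

\item \textbf{The vector $t$ is half-integral, with at least two zero coordinates.} By Lemma~\ref{lm:zeros}, some zero coordinate $j$ has $n_j(\XC)=2|\YC_j|\le2m$. Deleting it does not change whether $t$ vanishes, so the inductive bound for $\XC/j$ gives the required bound for $\XC$.

\item \textbf{The vector $t$ is half-integral, with at most one zero coordinate.} For $m\le3$ we have $|\XC|\le3\cdot2^{m-1}=m^2+m$. For $m\ge4$, apply Lemma~\ref{lm:halves}.
\end{itemize}

The columns of a matrix $t\BUnit^\top+A$ from the definition of $\hh(m)$ form a feasible set with $t\ne\BZero$. Hence $\hh(m)\le m^2+m$. \qed

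\begin{thebibliography}{99}

\bibitem{AS}
G.~Averkov and M.~Schymura.
On the maximal number of columns of a $\Delta$-modular integer matrix: bounds and computations.
arXiv:2111.06294.

\bibitem{Haussler}
D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension.
\emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.

\bibitem{HLW}
D.~Haussler, N.~Littlestone and M.~K.~Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Inform. and Comput.} 115 (1994), 248--292.

\bibitem{Heller}
I.~Heller.
On linear systems with integral valued solutions.
\emph{Pacific J. Math.} 7 (1957), 1351--1364.

\bibitem{KL}
M.~E.~Kroeker and B.~Lund.
Ordinary lines, point degrees, and matroid density.
arXiv:2610.21415.

\bibitem{LPSX}
J.~Lee, J.~Paat, I.~Stallknecht and L.~Xu.
Polynomial upper bounds on the number of differing columns of $\Delta$-modular integer programs.
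arXiv:2105.08160.

\bibitem{OW}
J.~Oxley and Z.~Walsh.
$2$-modular matrices.
\emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem{PWX}
J.~Paat, Z.~Walsh and L.~Xu.
The column number for three-modular matrices.
Preprint; the result is quoted here from \cite{PGTM}.

\bibitem{PGTM}
E.~Pribytkova, D.~Gribanov, D.~Taletskii and S.~Moiseev.
On the column number of Delta-modular matrices: an $O(m^2\Delta)$ bound via the shifted Heller constant.
arXiv:2608.06215.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\end{thebibliography}

\end{document}
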